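\documentclass[10pt,nofootinbib,onecolumn,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Gauge-invariant coherent states for FLRW space-times on arbitrarily large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct gauge-invariant coherent spin-networks for compact FLRW slices of positive, zero or negative curvature, on irregular graphs of any size, and prove that they are semiclassical with errors that do not grow with the graph. The labels come from a Voronoi decomposition and satisfy the closure constraint exactly. In flat space-time they are the Regge data of a polyhedral hypersurface, Euclidean or Lorentzian. After projection on the Gauss constraint, every local polynomial observable takes its classical value up to $O(\alpha)$ and has variance $O(\alpha)$, where $\alpha$ is the squared ratio of the Planck length to the cell size. The constants are independent of the number of nodes, the curvature and the expansion rate. We also obtain the norm of the state and its leading correlations. The spin-spin matrix is not diagonal, and we give it in closed form for the five-node graph.
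\end{abstract}

\maketitle

\section{Introduction}

A comparison of Loop Quantum Gravity with cosmology starts from a quantum state that describes a Friedmann-Lema\^itre-Robertson-Walker (FLRW) geometry. The usual candidates are the heat-kernel states of Hall and Thiemann \cite{Hall,GCS1,GCS2,GCS3}. In the canonical theory they underlie effective Hamiltonians \cite{DL,ZSH} and coherent-state path integrals \cite{HanLiu}. In Spin Foams their large-spin form \cite{BMP} provides boundary states for correlation functions \cite{Rovelli,Propagator} and for cosmological amplitudes \cite{BRV}. A related family, adapted to twisted geometries \cite{FS}, is studied in \cite{CFLS}.

Magliaro, Marcian\`o and Perini \cite{MMP} obtained such a state for a closed universe by smearing the continuum fields on the regular graph with five nodes. In flat Euclidean space they recovered the boundary state of the equilateral 4-simplex. Later work has treated flat universes on cubic lattices \cite{DL,ZSH}, closed universes on hyperspherical lattices at the classical level \cite{LW}, and symmetric states on homogeneous graphs \cite{BY}.

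Two difficulties appear when the graph is large. First, a fine graph on the 3-sphere cannot be fully symmetric, and without symmetry nothing forces the smeared fluxes to close at the nodes. Second, the state must be projected on the Gauss constraint. The projection is an integral with a complex weight over one copy of $SU(2)$ per node, and its value is exponentially small in the number of nodes. On a fixed graph it has been argued that the projection preserves peakedness and leading-order expectation values \cite{GCS2,BT,FT,DL}. Projected states have been evaluated on graphs with a few nodes \cite{BT,LiLiu}. Their area correlations on a cubic lattice were found to be short-ranged in a large-spin approximation \cite{Nonlocal}. To our knowledge, no error bound independent of the graph has been proved. Such a bound is needed in cosmology, where the number of cells can exceed the spins by many orders of magnitude.

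In this paper we resolve both difficulties. We scatter nodes on the slice and flatten each Voronoi cell by central projection. A link $l$ of comoving length $\Theta_l$, dual to a flat face of comoving area $A_l$, receives the spin and the twist angle
\begin{equation}
j^0_l=\frac{a^2A_l}{8\pi G\hbar\gamma},\qquad \xi_l=\gamma\,\dot a\,\Theta_l .
\label{intro}
\end{equation}
These data close exactly. We then prove that the projected state satisfies
\begin{equation}
\langle O\rangle=O_\cl+O(\alpha),\qquad \langle |O-O_\cl|^2\rangle=O(\alpha)
\end{equation}
for all local observables, with the same constants on every graph. Here $\alpha$ is the heat-kernel time, which is of the order of the inverse of a typical spin. The proof imposes the Gauss constraint one node at a time. Its induction on ratios of partition functions is modelled on proofs of the Lov\'asz local lemma and of zero-freeness for lattice gases \cite{SS,AKS}. Those results do not apply directly, because here each constraint holds with small probability. We close the induction with a Schwinger-Dyson identity.

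Section \ref{sec:CSN} fixes the notation and states the estimates needed on one link. Section \ref{sec:cont} recalls the continuum fields, and Section \ref{sec:cell} derives the labels. The main theorem is stated, proved and illustrated in Section \ref{sec:state}. The one-link estimates are proved in the Appendix. We take $c=1$ for the speed of light and $\gamma>0$ for the Barbero-Immirzi parameter.

\section{Heat-kernel spin-networks}\label{sec:CSN}

Consider a finite connected graph with node set $V$, in which no link joins a node to itself. A link $l$ runs from $s(l)$ to $t(l)$ and carries the Hilbert space $L^2(SU(2))$. We set $\tau_i=i\sigma_i/2$ and $\partial^if(h)=\frac{d}{ds}f(e^{s\tau_i}h)|_{s=0}$. All Haar measures are normalized.

The label of a link is
\begin{equation}
H=e^{x\cdot\sigma/2}\,u\in SL(2,\mathbb C),\qquad u\in SU(2),\quad x=\eta\,\hat x\in\mathbb R^3,\quad |\hat x|=1 .
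\end{equation}
Its outgoing fluxes at the source and at the target are $x^s=x$ and $x^t=-\Ad_u^{-1}x$. We write $x_l^n$ for the outgoing flux of $l$ at the node $n$. The state $\psi_H$ is the unit vector
\begin{equation}
\psi_H(h)\propto\sum_j(2j+1)\,e^{-\alpha j(j+1)/2}\,\chi_j(h^{-1}H).
\end{equation}

The \emph{elementary operators} of a link are the four real components of $h=h_0+i\vec h\cdot\vec\sigma$ and the three rescaled fluxes $p^i=i\alpha\partial^i$, for which $p^2=\alpha^2j(j+1)$. Their classical values are the components of $u$ and $x$. A \emph{centred operator} $X$ is an elementary operator minus its classical value. The flux at the target, $-\Ad_h^{-1}p$, is a polynomial in the elementary operators.

A gauge transformation $g\in SU(2)^V$ acts by a unitary $U(g)$, which sends $\psi_H$ to $\psi_{H'}$ with $H'=g_sHg_t^{-1}$. The projected state is
\begin{equation}
\Psi=\frac{P\psi}{\|P\psi\|},\qquad \psi=\bigotimes_l\psi_{H_l},\qquad P=\int dg\,U(g),
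\end{equation}
and $\langle\,\cdot\,\rangle$ denotes expectation values in $\Psi$.

On a given link put $w=\langle\psi_H,\psi_{H'}\rangle$ and $\rho=\|H'-H\|$, using the Hilbert-Schmidt norm. For $\lambda_s,\lambda_t\in\mathbb R^3$ let $\lambda_t'=\Ad_u\lambda_t$, and define
\begin{align}
(d\lambda)_l&=\hat x\cdot(\lambda_s-\lambda_t'),\\
Q_l&=(d\lambda)_l^2+\eta\coth\eta\,\big(|\lambda_s^\perp|^2+|\lambda_t'^\perp|^2\big)-\frac{2\eta}{\sinh\eta}\,\lambda_s^\perp\cdot\lambda_t'^\perp ,
\label{Q}
\end{align}
where $\perp$ is the part orthogonal to $\hat x$. The next lemma is a version of the estimates of Thiemann and Winkler \cite{GCS2,GCS3}, in the uniform form that we need.

\begin{lemma}\label{link}
Let $\eta\le\eta_+$ and let $\alpha$ be small. The following hold with positive constants that depend only on $\eta_+$ and on the integers $q,\nu\geq0$.

(i) If $Y$ is a product of $q$ centred operators, then
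$|\langle\psi_H,Y\psi_{H'}\rangle|\le C\alpha^{q/2}(1+\rho/\sqrt\alpha)^{-\nu}$.

(ii) Let $g_s=\pm e^{\lambda_s\cdot\tau}$ and $g_t=\pm e^{\lambda_t\cdot\tau}$, with the same sign and with $|\lambda|\le\delta$ for a fixed small $\delta$. Then $w=\mathcal N e^{\Phi/\alpha}+O(e^{-c/\alpha})$, and this formula can be differentiated. The functions $\mathcal N,\Phi$ are smooth and independent of $\alpha$, with $\mathcal N(0)=1$, $\mathrm{Re}\,\Phi\le-c\rho^2$ and
\begin{equation}
\Phi=i(x^s\cdot\lambda_s+x^t\cdot\lambda_t)-\tfrac14Q_l+O(|\lambda|^3).
\label{Phi}
\end{equation}

(iii) To each centred $X$ there corresponds a bounded linear form $\ell_X(\lambda_s,\lambda_t)$ such that, in the same region,
\begin{equation}
\langle\psi_H,X\psi_{H'}\rangle=\ell_Xw+e_2,\qquad
\langle\psi_H,XX'\psi_{H'}\rangle=\big(\ell_X\ell_{X'}+\langle\psi_H,XX'\psi_H\rangle\big)w+e_3,
\end{equation}
where $|e_q|\le C(|\lambda|+\sqrt\alpha)^q(1+\rho/\sqrt\alpha)^{-\nu}$. For $X=\hat x\cdot(p-x)$ one has $\ell_X=\frac i2(d\lambda)_l$ and $\langle\psi_H,X^2\psi_H\rangle=\alpha/2+O(\alpha^{3/2})$.
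\end{lemma}

We call a labelled graph \emph{admissible}, with parameters $(D,\eta_+,\kappa)$, if all valences are at most $D$, all $\eta_l$ are at most $\eta_+$, and at every node
\begin{equation}
\sum_{l\ni n}x_l^n=0,\qquad \sum_{l\ni n}|\hat v\times x_l^n|^2\ge\kappa>0\quad\text{for all unit vectors }\hat v .
\label{adm}
\end{equation}
The first condition is closure. It is necessary for peakedness, since the total flux at a node annihilates $\Psi$. The second says that the fluxes at a node are not nearly collinear. Individual faces may be arbitrarily small, and the holonomies are unrestricted.

\section{FLRW: continuum data}\label{sec:cont}

Let $\Sigma$ be a compact, connected, oriented 3-manifold with a metric $d\Omega_k$ of constant curvature $k\in\{1,0,-1\}$. The line element is
\begin{equation}
ds^2=\mp dT^2+a(T)^2\,d\Omega_k ,
\end{equation}
with the upper sign in the Lorentzian case. Choose an orthonormal coframe $\omega^i$ of $d\Omega_k$, and let $\Gamma^i$ be its spin connection. The cotriad of a slice is $a\,\omega^i$ and its extrinsic curvature is $\dot a\,\omega^i$. The Ashtekar-Barbero connection is therefore
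\begin{equation}
A^i=\Gamma^i+\gamma\,\dot a\,\omega^i .
\label{AB}
\end{equation}
We do not need a homogeneous gauge, so the three values of $k$ can be treated together. Flat space-time occurs twice with $a=T$. For $k=1$ it is Euclidean $\mathbb R^4$. For $k=-1$ it is a quotient of the interior of the future light cone, the Milne universe.

\section{FLRW: Voronoi decomposition}\label{sec:cell}

Choose a finite set $V\subset\Sigma$ and lift it to the universal cover. The cell of a node consists of the points at least as close to it as to any other node. Two nodes are joined by a geodesic link when their cells share a 2-face. For $k=1$ we require the lifted nodes not to lie in a closed hemisphere, so that each cell lies in the open hemisphere around its node. Voronoi graphs are familiar from random lattices \cite{CFL} and from semiclassical loop gravity \cite{BCW}.

Denote by $\Theta_l$ the comoving length of $l$. Let $\hat x^n_l$ be its unit tangent at the node $n$, pointing away from $n$, and put $\hat x_l=\hat x_l^{s(l)}$.

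\subsection*{Computation of the holonomies}

In a frame that is $\Gamma$-parallel along a geodesic, the tangent has constant components and $\Gamma$ drops out of \eqref{AB}. No path ordering is then needed, and
\begin{equation}
u_l=e^{\xi_l\,\hat x_l\cdot\tau}\,u_l^\Gamma,\qquad \xi_l=\gamma\,\dot a\,\Theta_l ,
\label{hol}
\end{equation}
where $u_l^\Gamma$ is the Levi-Civita transport from the target to the source. In particular $\Ad_{u_l}^{-1}\hat x_l=-\hat x_l^{t(l)}$.

\subsection*{Computation of the fluxes}

Write $\tan_k$ for $\tan$, the identity and $\tanh$ when $k=1,0,-1$. The central projection at a node $n$ sends the point at distance $r$ in the direction $\hat v$ to $\tan_k(r)\,\hat v$ in the tangent space. It maps the bisector of a link $l\ni n$ to the plane $y\cdot\hat x^n_l=\tan_k(\Theta_l/2)$. Hence it maps the cell to a convex Euclidean polyhedron $\Pi_n$ with outward normals $\hat x_l^n$.

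Let $l$ join $n$ and $m$. The reflection in its bisector exchanges the two nodes and fixes their common face pointwise. Its differential is an isometry that intertwines the two central projections. So the corresponding faces of $\Pi_n$ and $\Pi_m$ are congruent, and we call their area $A_l$. On vectors orthogonal to the link this differential is the Levi-Civita transport. The polyhedra therefore glue into a Regge geometry whose discrete spin connection is exactly $u_l^\Gamma$.

We take the fluxes of this geometry, scaled by $a^2$. With \eqref{intro} the labels are
\begin{equation}
H_l=e^{(\eta_l+i\xi_l)\,\hat x_l\cdot\sigma/2}\,u_l^\Gamma,\qquad \eta_l=\alpha j^0_l .
\label{labels}
\end{equation}
At both ends of the link $x_l^n=\eta_l\hat x_l^n$. The area vectors of a polyhedron add up to zero, so closure holds exactly, for every node set and every $\dot a$.

To obtain fine graphs, fix $\epsilon\le1$ smaller than the injectivity radius of $\Sigma$. Let $V$ be any maximal set of points at mutual distances at least $\epsilon$, and choose
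\begin{equation}
\alpha=\frac{8\pi G\hbar\gamma}{(a\epsilon)^2},\qquad\text{so that}\qquad \eta_l=\frac{A_l}{\epsilon^2}.
\label{alpha}
\end{equation}
Each cell contains the ball of radius $\epsilon/2$ around its node and lies in the ball of radius $\epsilon$. Central projection thus changes areas by a factor $1+O(\epsilon^2)$, and $a^2A_l$ is the area of the curved face to this accuracy.

These labels are admissible with universal parameters. Links have length at most $2\epsilon$, so none joins a node to itself. The balls of radius $\epsilon/2$ around the neighbours of a node are disjoint and lie in a ball of radius $5\epsilon/2$, which bounds the valence by an absolute constant $D$. The polyhedron $\Pi_n$ lies between the balls of radii $\epsilon/3$ and $2\epsilon$, so $\eta_l\le4\pi$. Finally, let $\hat v'\perp\hat v$ be unit vectors. Then
\begin{equation}
\sum_{l\ni n}A_l|\hat v\times\hat x_l^n|\ge\sum_{l\ni n}A_l|\hat v'\cdot\hat x_l^n|\ge\frac{2\pi\epsilon^2}9 ,
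\end{equation}
because the middle sum is twice the area of a shadow of $\Pi_n$. The Cauchy-Schwarz inequality gives \eqref{adm} with $\kappa=(2\pi/9)^2/D$.

\section{FLRW: projected state}\label{sec:state}

A \emph{local observable} of size $K$ is a gauge-invariant polynomial in the elementary operators with at most $K$ terms, whose degrees and coefficients are bounded by $K$. Wilson loops, squared areas, and scalar and triple products of fluxes are examples. Its classical value $O_\cl$ is the same polynomial evaluated on $(u_l,x_l)$. Define the real symmetric matrix $M$, with $3\times3$ blocks $M_{nm}$, by
\begin{equation}
\lambda\cdot M\lambda=\sum_lQ_l .
\end{equation}

\begin{theorem}\label{main}
There are $\alpha_0>0$ and $\theta<1$, depending only on $(D,\eta_+,\kappa)$, such that the following hold for every admissible labelled graph and every $\alpha\le\alpha_0$.

(a) The projection does not vanish, and
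\begin{equation}
\|P\psi\|^2=2\Big(\frac{\alpha^{3/2}}{2\sqrt\pi}\Big)^{|V|}(\det M)^{-1/2}\,e^{O(|V|\sqrt\alpha)} .
\end{equation}

(b) For every local observable of size $K$ and every integer $q\ge1$,
\begin{equation}
|\langle O\rangle-O_\cl|\le C\alpha,\qquad \|(O-O_\cl)^q\,\Psi\|\le C\alpha^{q/2}.
\end{equation}

(c) If the supports of two such observables are at graph distance $r$, then
\begin{equation}
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C\,(\alpha\,\theta^r+\alpha^{3/2}).
\end{equation}

(d) For links with $\eta_l,\eta_{l'}\ge\eta_->0$, one has $\langle j_l\rangle=\eta_l/\alpha+O(1)$ and
\begin{equation}
\langle j_lj_{l'}\rangle-\langle j_l\rangle\langle j_{l'}\rangle=\frac1{2\alpha}\Big[\big(1-dM^{-1}d^T\big)_{ll'}+O(\sqrt\alpha)\Big].
\label{cov}
\end{equation}
All constants depend only on $D,\eta_+,\kappa$ and, where they appear, on $K,q,\eta_-$.
\end{theorem}

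\begin{corollary}
There is an absolute constant $\alpha_0>0$ such that (a)--(d) hold for the FLRW states \eqref{labels}, \eqref{alpha} whenever $(a\epsilon)^2\ge8\pi G\hbar\gamma/\alpha_0$. The constants do not depend on $\Sigma$, $k$, $\dot a$, the signature, or the number and positions of the nodes.
\end{corollary}

It is therefore enough for the cells to exceed a fixed multiple of the Planck length, however large the universe is. The corollary follows from the theorem and Section \ref{sec:cell}. In the proof of the theorem, $c$, $C$ and $O(\cdot)$ never depend on the graph.

\subsection*{Estimates at a node}

The second condition in \eqref{adm} has two consequences.

The first is that $M$ has a summable inverse. By \eqref{Q},
\begin{equation}
M_{nn}=\sum_{l\ni n}\Big[1+(\eta_l\coth\eta_l-1)\big(1-\hat x_l^n\hat x_l^{nT}\big)\Big]\ge\deg n+\mu ,
\end{equation}
where $\mu=\kappa\min_{\eta\le\eta_+}(\eta\coth\eta-1)/\eta^2>0$. Since $\eta\le\sinh\eta$, each link contributes an off-diagonal block of operator norm one, so $\sum_{m\ne n}\|M_{nm}\|\le\deg n$. It follows that $\mu\le M\le C$. The same bounds hold for the matrix $M_F$ obtained by deleting the rows and columns of any $F\subset V$. Expanding $M_F^{-1}$ in a Neumann series around its block diagonal gives
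\begin{equation}
\sum_{m:\ \mathrm{dist}(n,m)\ge r}\|(M_F^{-1})_{nm}\|\le C\theta^r,\qquad \theta=\frac D{D+\mu}.
\label{green}
\end{equation}

The second is that a gauge transformation which nearly fixes the labels around a node is nearly central there:
\begin{equation}
\min_\pm\ \max_{m=n\text{ or }m\sim n}\|g_m\mp1\|\le C\sum_{l\ni n}\rho_l .
\label{pin}
\end{equation}
To see this, note that $HH^\dagger=e^{x^s\cdot\sigma}$ and $H^\dagger H=e^{-x^t\cdot\sigma}$. These give $|\Ad_{g_n}x_l^n-x_l^n|\le C\rho_l$. If $\Ad_{g_n}$ is a rotation by $\varphi$, the squares of the left sides add up to at least $4\kappa\sin^2(\varphi/2)$. Thus $g_n$ is close to one of $\pm1$. Solving $H'=g_sHg_t^{-1}$ for the other end of each link puts the neighbours close to the same sign.

Put $r_n=\min_\pm\|g_n\mp1\|$. Fix a smooth map $\lambda:SU(2)\to\mathbb R^3$ that is even under $g\to-g$ and sends $\pm e^{\lambda\cdot\tau}$ to $\lambda$ for $|\lambda|\le\delta$. We write $\lambda_n=\lambda(g_n)$, and $\partial_n$ for the derivative $\partial$ acting on $g_n$.

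\subsection*{Partial projections}

For $F\subset V$, let $\G_F$ be the group of gauge transformations with $g_n=\pm1$ for all $n\in F$, the two signs being equal on every link with both ends in $F$. It is a closed \emph{normal} subgroup of $SU(2)^V$, and it decreases as $F$ grows. Let $P_F$ be the average of $U(g)$ over $\G_F$, and set
\begin{equation}
Z(F)=\|P_F\psi\|^2=\int_{\G_F}W,\qquad W=\prod_lw_l .
\end{equation}
Then $Z(V)=1$ and $Z(\emptyset)=\|P\psi\|^2$. The surviving signs retain the condition that the spins entering each connected component of $F$ add up to an integer.

Let $B$ be a set of nodes of bounded cardinality. Denote by $L_B$ the links that touch $B$, and by $\bar B$ the set of their ends. Split $W=W_BW^B$, where $W_B$ is the product over $L_B$. We say that a function $f$ of $(g_m)_{m\in\bar B}$ has \emph{order $q$ on $B$} if it is invariant under multiplication by $\G_{\bar B}$ and, for every $\nu$,
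\begin{equation}
|f|\le C_\nu\,\alpha^{q/2}\prod_{l\in L_B}(1+\rho_l/\sqrt\alpha)^{-\nu}.
\label{order}
\end{equation}
By Lemma \ref{link}(i), $W_B$ has order $0$. By \eqref{pin}, an even factor of size $O(r_m)$ with $m\in\bar B$ raises the order by one.

Closure enters only through the identity
\begin{equation}
\alpha\,\partial_mW_{\{m\}}=-\tfrac12(M\lambda)_m\,W_{\{m\}}+E_m,\qquad E_m\text{ of order 2 on }\{m\}.
\label{SD}
\end{equation}
To prove it, suppose first that $g_m$ and its neighbours are close to a common sign. In the sum of \eqref{Phi} over $l\ni m$, the term linear in $\lambda_m$ cancels by closure. Hence $\partial_m\sum_l\Phi_l=-\frac12(M\lambda)_m+O(|\lambda|^2)$. The remainder is $O(|\lambda|^2+\alpha)\,e^{-c\sum\rho_l^2/\alpha}$ up to exponentially small terms, and it has order 2 by \eqref{pin}. In the complementary region \eqref{pin} gives $\sum_{l\ni m}\rho_l\ge c$. There Lemma \ref{link}(i) bounds both $W_{\{m\}}$ and $\alpha\partial_mW_{\{m\}}$, which is a flux insertion, by any power of $\alpha$.

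The next lemma controls the oscillating integral over the rest of the graph.

\begin{lemma}\label{local}
Let $f$ have order $q$ on $B$, and let $F'=F\cup\bar B$. Then
\begin{equation}
\Big|\int_{\G_F}f\,W^B\Big|\le C\alpha^{q/2}\,\alpha^{3|F'\setminus F|/2}\,Z(F').
\end{equation}
If $n\in B\setminus F$ and $g_n$ is held fixed in the integral, the same bound holds with one factor $\alpha^{3/2}$ replaced by $(1+r_n/\sqrt\alpha)^{-5}$.
\end{lemma}

\begin{proof}
Replace $g$ by $gg'$ and average over $g'\in\G_{F'}\subset\G_F$. This does not change $f$. It turns $W^B(g)$ into $\langle\phi,U(g)P_{F'}\phi\rangle$, where $\phi=\bigotimes_{l\notin L_B}\psi_{H_l}$. Since $\G_{F'}$ is normal, $P_{F'}$ commutes with $U(g)$. Therefore
\begin{equation}
|\langle\phi,U(g)P_{F'}\phi\rangle|\le\|P_{F'}\phi\|^2=\int_{\G_{F'}}W^B=Z(F'),
\label{pos}
\end{equation}
where the last step uses $W_B=1$ on $\G_{F'}$. By \eqref{pin} and \eqref{order}, $|f|\le C\alpha^{q/2}\prod_{m\in\bar B}(1+r_m/\sqrt\alpha)^{-5}$. Each node of $\bar B\setminus F$ then contributes $O(\alpha^{3/2})$ on integration.

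The integrand is invariant under the global flip $g\to-g$. Fixing $g_n$ is thus the same as fixing the pair $\pm g_n$. This pair is preserved by $\G_{F'}$, so the argument also proves the second claim.
\end{proof}

\subsection*{Computation of the norm}

\begin{lemma}\label{ratio}
There is $\alpha_0>0$ such that, for all $\alpha\le\alpha_0$, all $F\subset V$ and all $n\notin F$,
\begin{equation}
\frac{Z(F)}{Z(F\cup n)}=\frac{\alpha^{3/2}}{2^{b}\sqrt\pi}\Big[\sqrt{\det S}+O(\sqrt\alpha)\Big].
\label{step}
\end{equation}
Here $S=(M_F^{-1})_{nn}$, and $b$ is the number of connected components of $F$ adjacent to $n$.
\end{lemma}

\begin{proof}
Since $b\le D$ and $c\le S\le C$, we can fix $c_0>0$, depending only on $(D,\eta_+,\kappa)$, such that $2^{-b}\sqrt{\det S/\pi}\ge2c_0$ in all cases. We prove
\begin{equation}
Z(F)\ge c_0\,\alpha^{3/2}\,Z(F\cup n)
\label{ind}
\end{equation}
by downward induction on $F$, starting from $Z(V)=1$.

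Assume \eqref{ind} for all sets that strictly contain $F$, and put $Z_*=Z(F\cup n)>0$. Let $\chi(g_n)$ be the integral of $W$ over $\G_F$ with $g_n$ held fixed. Then $\chi$ is even and $Z(F)=\int\chi\,dg_n$. If $n\in B$, the induction hypothesis bounds $Z(F\cup\bar B)$ in terms of $Z_*$, and the powers of $\alpha^{3/2}$ in Lemma \ref{local} cancel. For $f$ of order $q$ on $B$ we obtain
\begin{equation}
\Big|\int_{g_n\text{ fixed}}f\,W^B\Big|\le C\alpha^{q/2}\,(1+r_n/\sqrt\alpha)^{-5}\,Z_* .
\label{apriori}
\end{equation}
In particular this bounds $\chi$, with $q=0$.

We next derive a differential equation for $\chi$. Given a unit vector $\hat v$, put $\zeta_m=(M_F^{-1})_{mn}S^{-1}\hat v$ for $m\notin F$. Then $\zeta_n=\hat v$, and $\sum_m|\zeta_m|\le C$ by \eqref{green}. On $\G_F$ we have $\lambda_m=0$ for $m\in F$, so
\begin{equation}
\sum_{m\notin F}\zeta_m\cdot(M\lambda)_m=\hat v\cdot S^{-1}\lambda_n .
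\end{equation}
For $m\ne n$ the term $\partial_mW$ integrates to zero. Hence $\hat v\cdot\partial\chi=\sum_m\zeta_m\cdot\int\partial_mW$. Insert \eqref{SD}, and bound each remainder by \eqref{apriori} with $B=\{n,m\}$. The result is
\begin{equation}
\partial\chi=-\frac1{2\alpha}S^{-1}\lambda_n\,\chi+O\big((1+r_n/\sqrt\alpha)^{-5}Z_*\big).
\end{equation}
Now integrate along $e^{s\lambda\cdot\tau}$, $0\le s\le1$, for $|\lambda|\le\delta$. The remainder contributes at most
\begin{equation}
CZ_*|\lambda|\int_0^1e^{-c(1-s^2)|\lambda|^2/\alpha}\,(1+s|\lambda|/\sqrt\alpha)^{-5}\,ds .
\end{equation}
Splitting this integral at $s=1/2$, we find
\begin{equation}
\chi(\pm e^{\lambda\cdot\tau})=\chi(1)\,e^{-\lambda\cdot S^{-1}\lambda/4\alpha}+O\big(\sqrt\alpha\,(1+|\lambda|/\sqrt\alpha)^{-4}Z_*\big).
\label{gauss}
\end{equation}

It remains to find $\chi(1)$. This is the average of $W$ over the group $\{g\in\G_F:g_n=\pm1\}$, in which $\G_{F\cup n}$ has index $2^b$. The average over the identity coset is $Z_*$. On any other coset, some link from $n$ to $F$ has opposite signs at its ends. Its factor is constant on the coset, and it is $O(\alpha)$ by Lemma \ref{link}(i), because $H'=-H$. The average of the remaining factors is at most $Z_*$ in modulus, as in \eqref{pos}. Thus $\chi(1)=2^{-b}Z_*(1+O(\alpha))$.

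Near each of $\pm1$ the Haar measure is $(1+O(|\lambda|^2))\,d^3\lambda/16\pi^2$. Away from these points $\chi=O(\alpha^{5/2}Z_*)$ by \eqref{apriori}. Integrating \eqref{gauss} therefore gives \eqref{step}. The error constant in \eqref{step} depends only on $(D,\eta_+,\kappa)$, and not on the stage of the induction. For $\alpha$ below a threshold depending only on these parameters, \eqref{step} implies \eqref{ind} for $F$. This completes the induction.
\end{proof}

To prove (a), order the nodes so that each one after the first is adjacent to an earlier one. Then $b=0$ at the first step and $b=1$ at all later steps. The Schur complement formula gives $\det S=\det M_{F\cup n}/\det M_F$, so the product of the ratios \eqref{step} telescopes to the stated expression.

\subsection*{Computation of expectation values}

Write $Z=Z(\emptyset)$ and $\av f=Z^{-1}\int fW\,dg$. Lemmas \ref{local} and \ref{ratio} together show that
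\begin{equation}
Z^{-1}\int f\,W^B\,dg=O(\alpha^{q/2})\qquad\text{for $f$ of order $q$ on $B$.}
\label{master}
\end{equation}
Apply \eqref{SD} and \eqref{master} to the identities $\int\partial_mW=0$ and $\int\partial_m(\lambda_nW)=0$. Since $\partial_n\lambda_n=1+O(r_n)$, we get
\begin{equation}
\av{(M\lambda)_m}=O(\alpha),\qquad \av{(M\lambda)_m\lambda_n^T}=2\alpha\,\delta_{mn}+O(\alpha^{3/2}).
\end{equation}
The errors are uniform in $m$, so \eqref{green} allows us to invert $M$:
\begin{equation}
\av{\lambda_n}=O(\alpha),\qquad \av{\lambda_m\lambda_n^T}=2\alpha\,(M^{-1})_{mn}+O(\alpha^{3/2}).
\label{moments}
\end{equation}

For any polynomial $Y$ in the elementary operators define
\begin{equation}
\mathcal E[Y]=Z^{-1}\langle\psi,YP\psi\rangle=Z^{-1}\int dg\,\langle\psi,YU(g)\psi\rangle .
\end{equation}
If $Y$ is gauge invariant it commutes with $P$, and $\mathcal E[Y]=\langle Y\rangle$. Let $Y$ be a product of $q$ centred operators, and let $B$ be the set of sources of their links. By Lemma \ref{link}(i) the integrand is $fW^B$ with $f$ of order $q$ on $B$. Hence $\mathcal E[Y]=O(\alpha^{q/2})$.

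For $q=1,2$ we can use Lemma \ref{link}(iii). By \eqref{pin}, its remainders, together with the region it does not cover, contribute functions of order $q+1$. With \eqref{moments} this gives
\begin{equation}
\mathcal E[X]=O(\alpha),\qquad
\mathcal E[XX']=\langle\psi,XX'\psi\rangle+2\alpha\,\ell_X\cdot M^{-1}\ell_{X'}+O(\alpha^{3/2}).
\label{two}
\end{equation}
When $X$ and $X'$ act on different links, $\langle\psi,XX'\psi\rangle=O(\alpha^2)$.

Now expand $O-O_\cl$ in centred operators. There is no constant term, and every monomial has $\mathcal E=O(\alpha)$. This is the first claim of (b). The operator $(O-O_\cl)^{\dagger q}(O-O_\cl)^q$ is gauge invariant and contains only monomials of degree at least $2q$, which gives the second claim. In $(O-O_\cl)(O'-O'_\cl)$, only products of the linear parts contribute at order $\alpha$. So (c) follows from \eqref{two} and \eqref{green}.

For (d), we have $|\alpha j-|p||\le\alpha/2$ and
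\begin{equation}
\Big||p|-\eta-\frac{p^2-\eta^2}{2\eta}\Big|\le\frac{(p^2-\eta^2)^2}{2\eta^3}.
\end{equation}
By (b) with $q=2$, the vector $(\alpha j-\eta)\Psi$ equals $(p^2-\eta^2)\Psi/2\eta$ up to $O(\alpha)$ in norm. The linear part of $(p^2-\eta^2)/2\eta$ is $\hat x\cdot(p-x)$. Inserting the values from Lemma \ref{link}(iii) into \eqref{two} gives \eqref{cov}. This completes the proof of Theorem \ref{main}.

\subsection*{Examples}

\emph{Flat space-time.} Take $a=T$. For $\Sigma=S^3$ in Euclidean signature, regard the nodes as unit vectors $N_n\in\mathbb R^4$. The inequalities $y\cdot N_n\le a$ define a polytope circumscribed about the slice, a classical construction for spherical Voronoi diagrams \cite{Brown}. Its facets are the polyhedra $a\Pi_n$, and its exterior dihedral angles are the $\Theta_l$. The labels \eqref{labels} thus consist of its face areas, its discrete spin connection and the twists $\xi_l=\gamma\Theta_l$. These are exactly its Regge boundary data \cite{RS,BarrettE}. Every nondegenerate 4-simplex has an inscribed sphere, so all of them arise in this way. The equilateral one, with $\Theta=\arccos(-1/4)$, is the case found in \cite{MMP}.\footnote{That paper uses half links and a Maurer-Cartan frame, while we use whole links and the metric of unit curvature. The angle that multiplies the spin in the phase of the state is the same.}

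For $k=-1$ in Lorentzian signature, the hyperplanes tangent to the hyperboloid at the nodes bound a space-like polyhedral hypersurface, of the kind studied in \cite{Fillastre}. Its facets are again the $a\Pi_n$, and $\Theta_l$ is the boost angle between adjacent facets. So $\xi_l=\gamma\Theta_l$ also gives the Lorentzian Regge data used in Spin Foams \cite{BarrettL}.

\emph{The five-node graph.} Let $N_n\cdot N_m=-1/4$ for $n\ne m$. All links then have the same $\eta>0$ and the same $\xi=\gamma\dot a\arccos(-1/4)$. The labels are admissible, with $D=4$ and $\kappa=8\eta^2/3$. Regard $\lambda_n$ as a tangent vector to $S^3$ at $N_n$. Then
\begin{equation}
M=d^Td+\tfrac83\,\eta\coth\eta-\frac\eta{\sinh\eta}\,(\mathcal A\cos\xi+\mathcal B\sin\xi),\qquad (\mathcal A\lambda)_n=\sum_{m\neq n}\lambda_m^\perp ,
\end{equation}
where $\perp$ removes the components in the plane of $N_n$ and $N_m$. The operator $\mathcal B$ is defined like $\mathcal A$, with an extra rotation by a right angle about the link. It changes sign under odd permutations of the nodes.

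Under permutations the ten spins decompose as $\mathbf 1\oplus\mathbf 4\oplus\mathbf 5$, and the fifteen $\lambda$'s as $\mathbf 4\oplus\mathbf 5\oplus\mathbf 6$. The $\mathbf 4$ and the $\mathbf 5$ remain irreducible, with multiplicity one, under even permutations. So $\mathcal B$ is a scalar on each of them, and it vanishes there because it is odd.

The $\mathbf 4$ consists of the fields $\lambda_n=y-(y\cdot N_n)N_n$. Using $\sum_nN_n=0$ and $\sum_nN_nN_n^T=5/4$, one finds $d^Td=5/3$ and $\mathcal A=8/3$ on it. The $\mathbf 6$ consists of the rigid rotations, on which $d=0$ and $\mathcal A=-2/3$. The traces of $d^Td$ and $\mathcal A$ are $20$ and $0$, so on the $\mathbf 5$ they equal $8/3$ and $-4/3$. By \eqref{cov}, the eigenvalues of $2\alpha$ times the spin covariance are, up to $O(\sqrt\alpha)$,
\begin{equation}
\mathbf 1:\ 1,\qquad
\mathbf 4:\ \Big[1+\frac{5\sinh\eta}{8\eta(\cosh\eta-\cos\xi)}\Big]^{-1},\qquad
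\mathbf 5:\ \Big[1+\frac{2\sinh\eta}{\eta(2\cosh\eta+\cos\xi)}\Big]^{-1}.
\label{five}
\end{equation}
All three tend to $1$ as $\eta\to\infty$, in agreement with the diagonal Gaussian of \cite{MMP}. At finite $\eta$ the variance is proportional to $j^0$, as in propagator calculations \cite{Rovelli,Propagator}. In that regime the matrix is never diagonal, and it depends on the expansion rate through $\xi$.

\section*{Conclusions and outlook}

We have given exactly closed labels for every compact FLRW slice, on graphs of any fineness, and proved that the corresponding gauge-invariant states are peaked on them uniformly in the graph. Theorem \ref{main} uses only admissibility, so it applies equally to inhomogeneous geometries.

The theorem justifies, on graphs of any size, the use of unprojected states for local observables at leading order. This does not extend to the next order. For example, $(p_l^2-\eta_l^2)^2$ has leading expectation value $2\alpha\eta_l^2$ in $\psi$, and the projection multiplies it by $1-(dM^{-1}d^T)_{ll}<1$. It would be interesting to find the effect of the projection on the first-order Hamiltonian of \cite{ZSH}.

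Some limitations remain. The threshold $\alpha_0$ has not been evaluated numerically, and the limit $\eta\to\infty$ at fixed $\alpha$ is not covered. Decay with distance is proved for the leading term of the correlations, but not for the remainder. The results are kinematical: the diffeomorphism and Hamiltonian constraints have not been imposed, and we do not claim that \eqref{five} meets the matching conditions of the graviton propagator.

\appendix
\section{Formulae on one link}

We prove Lemma \ref{link}. For $Y\in SL(2,\mathbb C)$ with $\mathrm{tr}\,Y=2\cosh z$, Poisson summation gives \cite{GCS2}
\begin{equation}
K_s(Y):=\sum_j(2j+1)e^{-sj(j+1)}\chi_j(Y)=\frac{2\sqrt\pi\,e^{s/4}}{s^{3/2}}\sum_{m\in\mathbb Z}\frac{z+2\pi im}{\sinh z}\,e^{(z+2\pi im)^2/s}.
\end{equation}
We have $w=K_\alpha(H^\dagger H')/K_\alpha(H^\dagger H)$ and $\psi_H(h)\propto K_{\alpha/2}(h^{-1}H)$. In both cases the trace is that of a product $H_1^\dagger H_2$ of two matrices of operator norm $e^{y/2}$. For the overlap, $y=\eta$. For the wave function, $y=\eta/2$, $H_1=e^{x\cdot\sigma/4}$ and $H_2=H_1uh^{-1}$.

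Choose $z=z_1+iz_2$ with $z_1\ge0$ and $|z_2|\le\pi$. Since $e^z$ is an eigenvalue of $H_1^\dagger H_2$, we have $z_1\le y$. Therefore
\begin{equation}
\|H_1-H_2\|^2=4(\cosh y-\cosh z_1\cos z_2)\le2\cosh y\;(y^2-\mathrm{Re}\,z^2).
\label{real}
\end{equation}
The terms with $m\ne0$, and the whole sum when $|z_2|\ge1$, are smaller than $e^{y^2/s}$ by a factor $O(e^{-c/s})$. This persists in a complex neighbourhood of fixed size. The maximum principle covers the removable singularities at $\sinh z=0$, and Cauchy's estimates cover all derivatives. In the remaining term, $z^2$ and $z/\sinh z$ are holomorphic functions of $\mathrm{tr}\,Y$, including at $z=0$.

\emph{Proof of (ii).} Here $\Phi=z^2-\eta^2$, and \eqref{real} gives $\mathrm{Re}\,\Phi\le-c\rho^2$. Take $\hat x$ along the third axis. Let $(a,b)$ and $(a',b')$ be the first rows of $g_s$ and $ug_tu^{-1}$. Then
\begin{align}
\cosh z&=\cosh\eta\,\mathrm{Re}(a\bar a')+i\sinh\eta\,\mathrm{Im}(a\bar a')+\mathrm{Re}(b\bar b')\nonumber\\
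&=\cosh\big(\eta+\tfrac i2(d\lambda)_l\big)-\tfrac18\cosh\eta\,\big(|\lambda_s^\perp|^2+|\lambda_t'^\perp|^2\big)+\tfrac14\lambda_s^\perp\cdot\lambda_t'^\perp+O(|\lambda|^3).
\end{align}
Since $d(z^2)/d(\cosh z)=2z/\sinh z$, this yields \eqref{Phi}.

\emph{Proof of (i).} Put $h=e^{\beta\cdot\tau}u$. By \eqref{real}, $\psi_H$ and its derivatives are exponentially small away from $\beta=0$. Near $\beta=0$, up to exponentially small terms, $\psi_H$ is a smooth function times $\alpha^{-3/4}e^{\mathcal S/\alpha}$, with $\mathrm{Re}\,\mathcal S\le-c|\beta|^2$. The expansion above, with $\eta/2$ in place of $\eta$, gives
\begin{equation}
\mathcal S=-ix\cdot\beta-\tfrac12\beta\cdot\Lambda\beta+O(|\beta|^3),
\end{equation}
where $\Lambda$ equals $1$ along $\hat x$ and $\frac\eta2\coth\frac\eta2$ in the orthogonal plane. Expressing $\partial$ in the coordinates $\beta$, we obtain
\begin{equation}
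(p-x)\,e^{\mathcal S/\alpha}=-i\big[\Lambda\beta+\tfrac i2\,x\times\beta+O(|\beta|^2)\big]\,e^{\mathcal S/\alpha}.
\label{annih}
\end{equation}

Say that a vector $\phi$ has \emph{degree} $q$ if $\|X_1\cdots X_r\phi\|=O(\alpha^{(q+r)/2})$ for all $r\ge0$ and all centred $X_i$. Consider terms $\alpha^{m-3/4}f(\beta)e^{\mathcal S/\alpha}$, with $f$ smooth, supported near $0$ and vanishing there to order at least $q-2m$. They have norm $O(\alpha^{q/2})$. A centred operator maps such a term to a sum of such terms with $q+1$ in place of $q$. So these terms have degree $q$. In particular $\psi_H$ has degree $0$, and $Y^\dagger\psi_H$ has degree $q$.

Some elementary operator has classical values at $H$ and $H'$ that differ by a number $\Delta$ with $|\Delta|\ge c\rho$. Let $X$ and $\tilde X$ be its centred versions at the two points. They commute, and $X-\tilde X=\Delta$. For $\phi$ of degree $q$,
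\begin{equation}
|\Delta|^\nu\,|\langle\phi,\psi_{H'}\rangle|\le\sum_{r=0}^\nu\binom\nu r\|X^r\phi\|\,\|\tilde X^{\nu-r}\psi_{H'}\|\le C\alpha^{(q+\nu)/2}.
\label{decay}
\end{equation}
Together with the case $\nu=0$, this proves (i).

\emph{Proof of (iii).} Inserting $p-x$ in the overlap amounts to applying $-i\alpha\partial_s-x$ to $w$. For fluxes, the claims therefore follow by differentiating (ii) once or twice. The form $\ell$ is the linear part of $-i\partial_s\Phi-x$. The second derivative of $\Phi$ adds a constant of order $\alpha$, which is identified by setting $g=1$. Along the flux, $\hat x\cdot\partial_s\Phi=i\eta-\frac12(d\lambda)_l+O(|\lambda|^2)$, which gives the two stated values.

The matrix acting on $\beta$ in \eqref{annih} has eigenvalues $1$ and $\frac\eta2(\coth\frac\eta2\pm1)$, which are bounded below for $\eta\le\eta_+$. So for every centred $X$ there is a bounded complex combination $B$ of the components of $p-x$ such that $(X-B)\psi_H$ has degree 2. The commutator of two centred operators is $\alpha$ times the sum of a constant and a combination of centred operators. Hence $X'X\psi_H$ equals $BB'\psi_H$ plus a constant times $\alpha\psi_H$, up to a vector of degree 3. By \eqref{decay}, the general case reduces to that of fluxes. \qed

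\end{document}
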